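\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ei}{\eta_{\rm i}}
\newcommand{\ef}{\eta_{\rm f}}

\begin{document}

\title{Trans-Planckian dynamics and the initial quantum state:\\
Does the bispectrum separate them?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any primordial power spectrum can be obtained from the standard dynamics with a suitable squeezed initial state, so the power spectrum cannot reveal a modified dispersion relation. We prove that this degeneracy is broken by the three-point function. We consider a scalar field with an analytic dispersion relation, an arbitrary homogeneous and isotropic Gaussian initial state, and a given cubic vertex of unknown strength. We show that the power spectrum and the tree-level bispectrum on a finite band of wavenumbers determine the dispersion relation, the coupling constant and, if it is pure, the state of the modes in the band. The only condition on the data is that the power spectrum is not a meromorphic function of $k^2$, which holds for nearly scale-invariant power laws. We also show that a polynomial modification of the dispersion relation cannot be imitated by the standard one even if the background, the initial time and the local cubic interactions are changed along with the state. Neither result assumes small Bogoliubov coefficients, adiabatic evolution or small departures from the standard dispersion relation.
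\end{abstract}
\maketitle

\section{A loose thread}\label{sec:intro}

If inflation lasted long enough, the modes that we observe in the cosmic microwave background (CMB) began with wavelengths at which the laws of propagation are unknown. This ignorance is usually modeled in one of two ways. One can modify the dispersion relation~\cite{mdr}, often borrowing forms from black hole physics or from Lorentz-violating gravity~\cite{forms}. Or one can keep the dynamics and replace the Bunch-Davies vacuum by an excited state~\cite{danielsson}.

Sriramkumar and Padmanabhan~\cite{SP} showed that the power spectrum cannot tell these apart. Given any spectrum, they constructed a squeezed state of the standard theory which reproduces it. They concluded that the CMB can at best identify the state and cannot discriminate between models of the dynamics. Mimicry in the opposite direction has also been found~\cite{super}.

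The bispectrum has since been studied in both scenarios. Excited states enhance it in folded and squeezed configurations~\cite{folded,FGP}, and it has been computed for general initial states~\cite{general}. Ashoorioon, Chialva and Danielsson~\cite{ACD} evaluated it for a quartic dispersion relation. The work closest to ours is that of Chialva~\cite{chialva}, who compared the two scenarios using WKB approximations and small Bogoliubov coefficients, and identified features in which they differ. More recently, cutting rules and bootstrap methods have been extended to Bogoliubov states~\cite{bog}. These are all calculations of the signal of a given model. They do not exclude that some other state, with freely chosen squeezing at every wavenumber, gives the same signal under different dynamics. The uniqueness results of inverse scattering~\cite{inverse} do not exclude it either, since they take the initial vacuum as given and reconstruct the background.

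In this paper we exclude it, for a class of states that contains all those of Ref.~\cite{SP}. We shall prove two statements.
\begin{enumerate}
\item For a given cubic vertex, the power spectrum and the bispectrum determine the dispersion relation, the strength of the vertex and the squeezed state.
\item A polynomial dispersion relation cannot be imitated by any local single-field theory whose dispersion relation has lower degree, whatever its Gaussian state, background and cubic interactions.
\end{enumerate}
We know of no earlier uniqueness result of either kind.

Both proofs rest on a mismatch between the dynamics and the state. Local dynamics depends analytically on $k^2$, while a spectrum such as $k^{-3}$ does not. Related uses of locality, and of continuation in the wavenumbers, are familiar from the cosmological bootstrap~\cite{locality}. Our difficulty is that the state is an arbitrary function of $k$ and cannot be continued. We shall remove it by linear algebra, which leaves identities that can be continued to $k=0$ and to $k=\infty$.

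The paper is organized as follows. In Section~\ref{sec:gf} we express the bispectrum in terms of the state and the mode functions, and in Section~\ref{sec:elim} we eliminate the state. The two results are proved in Sections~\ref{sec:dis} and~\ref{sec:mimic}. In Section~\ref{sec:infl} we apply them to inflationary spectra and to finite sets of data, and in Section~\ref{sec:disc} we discuss their scope. An asymptotic estimate is derived in the Appendix.

We set $\hbar=c=1$ and write $z=k^2$. A prime denotes a derivative with respect to the conformal time $\eta$, and a tilde marks the quantities of a rival model.

\section{The bispectrum in a Gaussian state: General formalism}\label{sec:gf}

\subsection{The state and the power spectrum}

Consider a real scalar field $\Phi$ in a flat Friedmann universe. The field is prepared at a finite time $\ei$ and observed at a time $\ef$, such as the end of inflation. The scale factor $a(\eta)$ is smooth and positive on $[\ei,\ef]$ and is otherwise arbitrary. As in Ref.~\cite{SP}, the free field is a collection of real oscillators, now with the Hamiltonians
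\begin{equation}
{\sf H}_{\bf k}=\frac{p_{\bf k}^2}{2a^2}+\frac12\,a^2\omega^2q_{\bf k}^2,
\qquad \omega^2=z\,f(z/a^2).
\label{eq:H}
\end{equation}
We assume that $f$ is real analytic on $[0,\infty)$, with Taylor coefficients $f_j$ at the origin and $f_0=1$. The standard theory has $f\equiv1$. The Corley-Jacobson and Ho\v{r}ava-Lifshitz forms are polynomials, and Unruh's form is also included~\cite{forms}. We impose no condition on the sign or the size of $f$.

Let $c(z)$ and $s(z)$, with the argument $\eta$ suppressed, be the real solutions of $(a^2\mu')'+a^2\omega^2\mu=0$ which satisfy
\begin{equation}
c=1,\quad c'=0,\qquad s=0,\quad a^2s'=-1\qquad\text{at }\eta=\ef .
\end{equation}
They are analytic in $z$, and the free Heisenberg operators obey $q(\eta)=c\,q(\ef)-s\,p(\ef)$.

The initial state is homogeneous, isotropic and Gaussian with zero mean, and it may be mixed. At $\ef$ we define
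\begin{equation}
P(k)=\langle q^2\rangle,\qquad C(k)=-\tfrac12\langle qp+pq\rangle .
\end{equation}
Here $P$ is the power spectrum, while $C$ is not observed. We assume no regularity of either function. The commutation relation gives
\begin{equation}
\langle q(\eta)\,q(\ef)\rangle=P\,c+\left(C+\tfrac i2\right)s .
\label{eq:W}
\end{equation}

A pure state has the wave function $\psi\propto\exp(-Rq^2)$ at $\ef$, with $R=(1+2iC)/4P$. We can choose any $P>0$ and any $C$, and evolve this wave function back to $\ei$ with any $f$. This is the degeneracy of Ref.~\cite{SP}: the power spectrum alone carries no information about $f$.

\subsection{Cubic interactions}

We now add the interaction
\begin{equation}
{\sf H}_{\rm int}=\frac{\lambda}{3!}\,g(\eta)\int d^3{\bf x}\;O^3,
\qquad O=\Phi\quad\text{or}\quad O=-\Pi,
\label{eq:Hint}
\end{equation}
where $\Pi=a^2\Phi'$ is the conjugate momentum and $\lambda\ne0$. The profile $g\ge0$ is continuous and not identically zero. A cubic potential corresponds to $O=\Phi$ and $g=a^4$. The derivative interaction $(d\Phi/dt)^3$ corresponds to $O=-\Pi$ and $g=a^{-5}$.

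To treat both vertices together, let $\pi=-a^2s'$ and define
\begin{equation}
(Q,u,v)=(P,\;c,\;s)\quad\text{for }O=\Phi,\qquad
(Q,u,v)=(zP,\;-a^2c'/z,\;\pi)\quad\text{for }O=-\Pi .
\end{equation}
The function $u$ is analytic in $z$ in the second case too, because $a^2c'=\int_\eta^{\ef}a^2\omega^2c\,d\eta$. By Eq.~(\ref{eq:W}), the correlator of $O$ at time $\eta$ with $\Phi$ at time $\ef$ is
\begin{equation}
G(k)=Q(k)\,u(z)+\left[C(k)+\tfrac i2\right]v(z).
\label{eq:G}
\end{equation}
The first-order in-in formula $\langle\Phi\Phi\Phi\rangle=i\int d\eta\,\langle[{\sf H}_{\rm int},\Phi\Phi\Phi]\rangle$~\cite{inin} then gives the bispectrum
\begin{equation}
B(k_1,k_2,k_3)=-2\lambda\,{\rm Im}\;\I\big[G(k_1)G(k_2)G(k_3)\big],
\qquad \I[F]\equiv\int_{\ei}^{\ef}d\eta\;g\,F .
\label{eq:B}
\end{equation}
Throughout, the power spectrum and the bispectrum are these tree-level quantities.

\subsection{Behavior at small wavenumbers}

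Write $v(z)=\sum_nv_nz^n$, and similarly for $u$, $s$ and $\pi$. We shall need three properties of these coefficients on the interval $\ei\le\eta<\ef$.

\medskip\noindent
{\bf (a)} \emph{The functions $u_0$, $v_0$ and $v_1$ do not depend on $f$, and $v_0>0$. If $f_j\neq\tilde f_j$ and $j$ is the first such index, then $v_{j+1}-\tilde v_{j+1}$ is nonzero and has a fixed sign.}
\medskip

To see this, write the mode equation as
\begin{equation}
s=\int_\eta^{\ef}\frac{\pi}{a^2}\,d\eta,\qquad
\pi=1-\int_\eta^{\ef}a^2\omega^2s\,d\eta,\qquad
a^2\omega^2=\sum_{j\geq0}f_j\,a^{2-2j}z^{j+1}.
\end{equation}
Thus $\pi_0=1$ and $s_0=\int_\eta^{\ef}a^{-2}d\eta$, while $u_0$ equals $1$ for the first vertex and $-\int_\eta^{\ef}a^2d\eta$ for the second. The coefficients $s_n$ and $\pi_n$ involve only $f_0,\dots,f_{n-1}$, and $f_0=1$. At the first order where two models differ,
\begin{equation}
\pi_{j+1}-\tilde\pi_{j+1}=-(f_j-\tilde f_j)\int_\eta^{\ef}a^{2-2j}s_0\,d\eta .
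\end{equation}
This has a fixed sign, and so does its integral $s_{j+1}-\tilde s_{j+1}$.

\medskip\noindent
{\bf (b)} \emph{The ratios $u_0/v_0$ and $v_1/v_0$ are strictly monotonic in $\eta$.}
\medskip

For $O=-\Pi$ the ratios are $-\int_\eta^{\ef}a^2d\eta$ and $-\int_\eta^{\ef}a^2s_0\,d\eta$. For $O=\Phi$ the first is $1/s_0$, and the second is monotonic because $a^2(s_0s_1'-s_1s_0')=\int_\eta^{\ef}a^2s_0^2\,d\eta>0$.

\medskip\noindent
{\bf (c)} \emph{If $h=\alpha u_0+\beta v_0$, with real constants $\alpha$ and $\beta$, satisfies $\I[hv_0^2]=\I[hv_0v_1]=0$, then $\alpha=\beta=0$.}
\medskip

This is the usual sign argument for Chebyshev systems. If $(\alpha,\beta)\neq0$, then $h/v_0$ is either a nonzero constant or strictly monotonic. The first condition forces it to change sign, which it does at a single point $\eta_*$. Let $t_*$ be the value of $v_1/v_0$ at that point. By (b), the function $hv_0(v_1-t_*v_0)$ has one sign and vanishes only at $\eta_*$. Its integral against $g$ cannot be zero, which contradicts the two conditions.

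\section{Eliminating the state}\label{sec:elim}

Suppose that $P$ and $B$ are known on a band $K=[k_-,k_+]$ with $0<k_-<k_+<2k_-$. The band may be arbitrarily narrow, and any three wavenumbers in it form a triangle. Let $J=[0,k_+^2]$, and let $\mathcal A$ be the ring of functions of $z$ that are real analytic in a neighborhood of $J$. Our one condition on the data is the following.

\medskip\noindent
{\bf Condition (H).} \emph{There are no $r_1,r_4\in\mathcal A$, other than $r_1=r_4=0$, for which $r_1(k^2)P(k)+r_4(k^2)=0$ throughout $K$.}
\medskip

In other words, $P$ is not a meromorphic function of $k^2$. The condition is unchanged if $P$ is replaced by $Q$. We shall check it for the spectra of interest in Section~\ref{sec:infl}.

Consider two models with the same $a$, $\ei$, $O$ and $g$. One has $(f,\lambda,C)$ and the other has $(\tilde f,\tilde\lambda,\tilde C)$. Assume that they give the same $P$ and $B$ on the band. With $\nu=\tilde\lambda/\lambda$, this means that
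\begin{equation}
{\rm Im}\;\I\big[G(k_1)G(k_2)G(k_3)\big]
=\nu\;{\rm Im}\;\I\big[\tilde G(k_1)\tilde G(k_2)\tilde G(k_3)\big],
\qquad k_1,k_2,k_3\in K .
\label{eq:match}
\end{equation}
The two states enter only through the real vector
\begin{equation}
x(k)=\big(Q(k),\,C(k),\,\tilde C(k),\,1\big).
\end{equation}
Equation~(\ref{eq:match}) is linear in each of $x(k_1)$, $x(k_2)$ and $x(k_3)$, with coefficients that are analytic in each $z_i$ on $J$.

Call $r\in\mathcal A^4$ a \emph{relation} if $r(k^2)\cdot x(k)=0$ for all $k\in K$. Call $\sigma=(p,\gamma,\tilde\gamma,e)\in\mathcal A^4$ a \emph{test vector} if $r\cdot\sigma$ vanishes identically on $J$ for every relation $r$. From now on $p$ denotes the first component of a test vector. The purpose of these definitions is the following rule.

\medskip\noindent
\emph{Equation~(\ref{eq:match}) remains true if, in any of its legs, we make the replacement}
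\begin{equation}
G\to p\,u+\left(\gamma+\tfrac i2e\right)v,\qquad
\tilde G\to p\,\tilde u+\left(\tilde\gamma+\tfrac i2e\right)\tilde v,
\label{eq:sub}
\end{equation}
\emph{where $\sigma$ is any test vector and the argument of that leg is any $z\in J$. Different legs may use different test vectors.}
\medskip

Indeed, for fixed $k_2$ and $k_3$, Eq.~(\ref{eq:match}) has the form $r(k_1^2)\cdot x(k_1)=0$ with $r\in\mathcal A^4$. So $r$ is a relation, and $r(z_1)\cdot\sigma(z_1)=0$ for all $z_1\in J$. This new equation holds for all $k_2,k_3\in K$. At fixed $z_1$ and $k_3$ it is a relation in the second leg, and the argument can be repeated. The third leg follows in the same way. Note that the state itself is never continued outside the band.

Condition (H) supplies two useful test vectors. The ring $\mathcal A$ has no zero divisors, so it has a field of fractions $\mathcal F$. Let $N\subset\mathcal F^4$ be the annihilator of the relations, and project $N$ on its first and fourth components. If the image were not all of $\mathcal F^2$, some nonzero vector $(r_1,0,0,r_4)$ would annihilate $N$ and would therefore lie in the $\mathcal F$-span of the relations. After clearing denominators it would be a relation, contrary to (H). So $N$ contains vectors of the forms $(1,*,*,0)$ and $(0,*,*,1)$. Clearing denominators and canceling common powers of $z$, we obtain test vectors
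\begin{equation}
A=(p,\gamma,\tilde\gamma,0),\qquad E=(0,y,\tilde y,e),\qquad
p\not\equiv0,\quad e\not\equiv0,\quad A(0)\ne0,\quad E(0)\neq0 .
\label{eq:AE}
\end{equation}

Define
\begin{equation}
X=pu+\gamma v,\qquad \tilde X=p\tilde u+\tilde\gamma\tilde v,\qquad
Y=y/e,\qquad \tilde Y=\tilde y/e,
\end{equation}
and write $Y_i=Y(z_i)$. Inserting $(A,A,E)$, $(A,E,E)$ and $(E,E,E)$ in the three legs and dividing by the factors of $e$, we get
\begin{align}
\I\big[X(z_1)X(z_2)v(z_3)\big]
&=\nu\,\I\big[\tilde X(z_1)\tilde X(z_2)\tilde v(z_3)\big],\label{eq:AAE}\\
(Y_2+Y_3)\,\I\big[X(z_1)v(z_2)v(z_3)\big]
&=\nu\,(\tilde Y_2+\tilde Y_3)\,\I\big[\tilde X(z_1)\tilde v(z_2)\tilde v(z_3)\big],\label{eq:AEE}\\
D\,S&=\nu\,\tilde D\,\tilde S,\label{eq:EEE}
\end{align}
where
\begin{equation}
D=Y_1Y_2+Y_2Y_3+Y_3Y_1-\tfrac14,\qquad S=\I\big[v(z_1)v(z_2)v(z_3)\big].
\end{equation}
The first identity extends by continuity to the zeros of $e$. It describes the retarded response of the third mode to two classical waves, and this response does not depend on the state of the third mode. The term $-1/4$ in $D$ is the product of three commutators and has no classical counterpart (cf.~Ref.~\cite{GP}).

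\section{Disentangling the state and the dynamics}\label{sec:dis}

We can now prove our first result.

\medskip\noindent
{\bf Result 1.} \emph{Let two models of the form (\ref{eq:H}), (\ref{eq:Hint}) have the same $a$, $\ei$, $O$ and $g$, and arbitrary Gaussian initial states. Suppose that they have the same power spectrum on $K$, that it satisfies (H), and that they have the same bispectrum on $K^3$. Then $\lambda=\tilde\lambda$, $f\equiv\tilde f$, and $C(k)=\tilde C(k)$ at all but finitely many $k\in K$.}
\medskip

We take the three conclusions in turn. Let $h=X(0)$ and $\tilde h=\tilde X(0)$. These are linear combinations of $u_0$ and $v_0$, and they are not both zero because $A(0)\ne0$. At $z_1=z_2=0$, Eq.~(\ref{eq:AAE}) becomes
\begin{equation}
\I\big[h^2v(z)\big]=\nu\,\I\big[\tilde h^2\tilde v(z)\big].
\label{eq:soft}
\end{equation}
Setting $z=0$ shows that neither $h$ nor $\tilde h$ is zero. By (b), each vanishes at no more than one point of $[\ei,\ef)$.

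\subsection{The coupling constant}

Suppose that $z_*\in J$ is a point at which $e\neq0$, and that at $(z_*,z_*,z_*)$ the functions $S$ and $\tilde S$ are nonzero and agree to first order in each variable separately. Equation~(\ref{eq:EEE}) then gives $D=\nu\tilde D$ to the same order. Comparing $D$, $\partial_1D$ and $\partial_1\partial_2D$, and using a dot for $d/dz$, we find that at $z_*$
\begin{equation}
3Y^2-\tfrac14=\nu\left(3\tilde Y^2-\tfrac14\right),\qquad
Y\dot Y=\nu\,\tilde Y\dot{\tilde Y},\qquad
\dot Y^2=\nu\,\dot{\tilde Y}{}^2 .
\label{eq:three}
\end{equation}
The first equation gives $\nu=1$ as soon as we know that $Y^2=\nu\tilde Y^2$. If $\dot Y(z_*)\ne0$, this follows on squaring the second equation and dividing by the third. There are now two cases.

\emph{Case 1: $e(0)=0$.} Insert $E$ in all three legs, set $z_1=z_2=0$ and divide by $e(z_3)$. This gives
\begin{equation}
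y(0)^2\,\I\big[v_0^2\,v(z)\big]=\nu\,\tilde y(0)^2\,\I\big[v_0^2\,\tilde v(z)\big].
\end{equation}
At $z=0$ we get $y(0)^2=\nu\tilde y(0)^2$, and both sides are nonzero because $E(0)\ne0$. Hence $\I[v_0^2(v_n-\tilde v_n)]=0$ for every $n$. By (a), $f$ and $\tilde f$ have the same Taylor series, so they coincide and $S\equiv\tilde S$. Since $Y$ has a pole at the origin, we can choose a small $z_*>0$ at which $e$, $\dot Y$ and $S$ are all nonzero. Therefore $\nu=1$.

\emph{Case 2: $e(0)\ne0$.} We can take $z_*=0$, because $v_0$ and $v_1$ do not depend on $f$ and $\I[v_0^3]>0$. If $\dot Y(0)\ne0$ we are done. Otherwise $\dot{\tilde Y}(0)=0$ as well, by Eq.~(\ref{eq:three}). Set $z_1=z_3=0$ in Eq.~(\ref{eq:AEE}) and expand to first order in $z_2$. We obtain
\begin{equation}
\I\Big[\big(Y(0)\,h-\nu\tilde Y(0)\,\tilde h\big)\,v_0v_n\Big]=0,\qquad n=0,1 .
\end{equation}
By (c), $Y(0)h=\nu\tilde Y(0)\tilde h$. Square this, multiply by $v_0$ and apply $\I$. Using Eq.~(\ref{eq:soft}) at $z=0$, we get $Y(0)^2=\nu\tilde Y(0)^2$, and again $\nu=1$.

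\subsection{The dispersion relation}

With $\nu=1$, the terms of order $z^0$ and $z^1$ in Eq.~(\ref{eq:soft}) read
\begin{equation}
\big[\gamma(0)-\tilde\gamma(0)\big]\;\I\big[(h+\tilde h)\,v_0v_n\big]=0,\qquad n=0,1,
\end{equation}
since $h-\tilde h=[\gamma(0)-\tilde\gamma(0)]v_0$. Either the first factor vanishes and $h=\tilde h$, or (c) gives $h=-\tilde h$. In both cases $h^2=\tilde h^2$, and Eq.~(\ref{eq:soft}) reduces to
\begin{equation}
\I\big[h^2\,(v_n-\tilde v_n)\big]=0\qquad\text{for all }n .
\end{equation}
If $f$ and $\tilde f$ first differed in their $j$th Taylor coefficient, then by (a) the integrand for $n=j+1$ would have a fixed sign and the integral would not vanish. So all the coefficients agree, and $f\equiv\tilde f$ by analyticity.

\subsection{The state}

We now have $\tilde u=u$ and $\tilde v=v$. Putting $z_1=z_2=z$ in Eq.~(\ref{eq:AAE}) gives
\begin{equation}
\big[\gamma(z)-\tilde\gamma(z)\big]\;
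\I\Big[\big\{2p\,u+(\gamma+\tilde\gamma)\,v\big\}(z)\;v(z)\,v(z_3)\Big]=0 .
\end{equation}
The second factor cannot vanish identically. If it did, we could divide it by the highest power of $z$ common to $p\not\equiv0$ and $\gamma+\tilde\gamma$, set $z=0$, and expand to first order in $z_3$. The result would contradict (c). Hence $\gamma\equiv\tilde\gamma$, and in particular $h=\tilde h$.

Finally, return to Eq.~(\ref{eq:match}) with $k_1=k_2=k\in K$, and insert $A$ at $z=0$ in the third leg only. Since ${\rm Im}\,G^2=v\,{\rm Re}\,G$, we find
\begin{equation}
\big[C(k)-\tilde C(k)\big]\;\I\big[h\,v(k^2)^2\big]=0 .
\end{equation}
The second factor is analytic on $J$. Its first two Taylor coefficients are $\I[hv_0^2]$ and $2\I[hv_0v_1]$, which by (c) are not both zero. It therefore has finitely many zeros in $J$. This completes the proof of Result~1.

If $C$ and $\tilde C$ are continuous, they agree on the whole band. If the states are pure, they then have the same $R=(1+2iC)/4P$ and the same dynamics, so the modes in the band had the same initial state. For a mixed state, the remaining parameter $\langle p_{\bf k}^2\rangle$ does not appear in $P$ or $B$ and stays undetermined.

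\section{Mimicking with modified interactions}\label{sec:mimic}

In Result~1 the two models share the form of the vertex and the initial time. One might try to restore the degeneracy by changing these too. We shall show that this fails for polynomial dispersion relations.

By a \emph{local rival of degree $\tilde d$} we mean a single-field model of the following kind.
\begin{itemize}
\item Its oscillators have the Hamiltonians $p_{\bf k}^2/2m(\eta)+W(z,\eta)\,q_{\bf k}^2/2$. Here $m>0$ is continuous, and $W$ is a real polynomial in $z$ of degree at most $\tilde d$ with coefficients continuous in $\eta$.
\item It starts at any finite time, in any homogeneous and isotropic Gaussian state of zero mean.
\item Its interaction is any finite sum of Hermitian, rotationally invariant terms cubic in $\Phi$ and $\Pi$, with any number of spatial derivatives and inverse Laplacians. The coefficient of each term is an arbitrary finite real measure in time.
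\end{itemize}
The case $\tilde d=1$ covers the standard dispersion relation with any expansion history, mass and sound speed, and it includes the gravitational vertices of single-field inflation~\cite{inin}. Coefficients concentrated at the initial time describe non-Gaussian states obtained from Gaussian ones by a local cubic unitary transformation.

\medskip\noindent
{\bf Result 2.} \emph{Consider a model of the form (\ref{eq:H}), (\ref{eq:Hint}) in which $\omega^2$ is a polynomial in $z$ of degree $d\ge2$ and $g(\ei)>0$. Let its initial state be any Gaussian state whose power spectrum satisfies (H) on $K$. Then no local rival of degree $\tilde d<d$ has the same power spectrum on $K$ and the same bispectrum on $K^3$.}
\medskip

Suppose that such a rival exists. Define $\tilde c$ and $\tilde s$ as before, with $m$ in place of $a^2$. Equation~(\ref{eq:W}) holds for the rival, so each leg of its vertices contributes either $P\tilde c+(\tilde C+i/2)\tilde s$ or $m$ times the time derivative of this expression. The spatial operators contribute real polynomials in the $z_i$ and $1/z_i$, because ${\bf k}_1\cdot{\bf k}_2=(z_3-z_1-z_2)/2$.

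After multiplication by $(z_1z_2z_3)^n$ for a suitable $n$, the equation $B=\tilde B$ is therefore linear in each of the vectors $(P,C,\tilde C,1)(k_i)$, with coefficients that are entire in the $z_i$. This is all that the substitution rule of Section~\ref{sec:elim} requires. So the rule applies, now with $P$ in place of $Q$, and (H) again supplies a test vector $A=(p,\gamma,\tilde\gamma,0)$ with $p\not\equiv0$.

Choose $z_*\in J$ with $z_*>0$, $p(z_*)\ne0$ and $\omega^2(z_*,\ei)\ne0$. Insert $A$ at $z_*$ in the first two legs, and keep a physical wavenumber $k=\sqrt z\in K$ in the third. The first two legs are now real. Only the imaginary part of the third leg survives, and it does not depend on the state. We obtain
\begin{equation}
z^n\,\I\big[X_*^2\,v(z)\big]=T(z).
\label{eq:LT}
\end{equation}
Here $X_*$ equals $\varphi$ or $-a^2\varphi'$, according to the vertex, and $\varphi=p(z_*)c(z_*)+\gamma(z_*)s(z_*)$ is a nonzero real solution of the mode equation. The function $T$ is a finite sum of polynomials in $z$, each multiplied by an integral of $\tilde s(z)$ or $m\tilde s'(z)$ against a finite measure that does not depend on $z$. Both sides of Eq.~(\ref{eq:LT}) are entire, so it holds for all complex $z$.

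We now compare the growth of the two sides. Let $\Lambda=(1+|z|)^{\tilde d/2}$. The pair $(\tilde s,\,m\tilde s'/\Lambda)$ satisfies a linear first-order system whose coefficients are bounded by a constant times $\Lambda$. By Gronwall's inequality, there is a constant $M$ such that
\begin{equation}
|T(z)|\le M(1+|z|)^M\exp\!\big(M|z|^{\tilde d/2}\big).
\label{eq:upper}
\end{equation}
On the left side, $X_*$ and $X_*'$ cannot both vanish at $\ei$. For $O=\Phi$ this holds because $\varphi$ is a nonzero solution. For $O=-\Pi$ it holds because, in addition, $X_*'=a^2\omega^2\varphi$ and $\omega^2(z_*,\ei)\neq0$. Hence
\begin{equation}
g\,X_*^2=(\eta-\ei)^{l}\,w(\eta),\qquad l=0\text{ or }2,
\label{eq:w}
\end{equation}
with $w$ continuous and $w(\ei)>0$. We show in the Appendix that there is then a ray in the complex $z$ plane, and a constant $\epsilon'>0$, such that
\begin{equation}
\big|\I[X_*^2\,v(z)]\big|\ge\exp\!\big(\epsilon'|z|^{d/2}\big)
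\label{eq:lower}
\end{equation}
for large $|z|$ on the ray. Since $d>\tilde d$, the bounds (\ref{eq:upper}) and (\ref{eq:lower}) contradict Eq.~(\ref{eq:LT}). This proves Result~2.

\section{Inflationary spectra and finite data}\label{sec:infl}

\subsection{Power law and modified spectra}

Condition (H) concerns only the observed spectrum and is easy to check. Suppose that $P$ is given on the band by a formula that is analytic for $0<k\le k_+$. If (H) fails, the formula agrees with a ratio of two elements of $\mathcal A$ on this whole interval. It must then behave as a nonzero constant times an \emph{even} integer power of $k$ as $k\to0$.

It follows that (H) holds for $P\propto k^{n_{\rm s}-4}$ unless $n_{\rm s}$ is an even integer. In particular, it holds for exact scale invariance and for the observed tilt. The same test shows that it holds for the four modified spectra treated in Ref.~\cite{SP}, apart from special values of their exponents. It also holds for any continuous spectrum that fails to be analytic somewhere in the band, since a continuous meromorphic function has no poles.

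As a further example, let $f$ be positive and let every mode start in its instantaneous ground state. Write $q(\ef)=U_1\,q(\ei)+U_2\,p(\ei)$, where $U_1$ and $U_2$ are analytic in $z$ and have no common real zero. Then
\begin{equation}
P=\frac{U_1^2}{2a^2\omega}+\frac{a^2\omega\,U_2^2}{2},
\end{equation}
with $a$ and $\omega$ evaluated at $\ei$. Since $U_1=1$ at $z=0$, this behaves as $1/k$ for small $k$. So (H) holds automatically, on every background and every band.

Now take such a model with a polynomial $f\not\equiv1$ and $g(\ei)>0$. The construction of Ref.~\cite{SP} gives a family of squeezed states of the standard theory with exactly the same power spectrum. By Result~2, every one of them gives the wrong bispectrum, whichever local cubic interactions are added.

\subsection{Finitely many triangles}

Our proofs use analytic continuation, and one may ask whether infinitely precise data are essential. For a compact family of rivals they are not.

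Fix a model as in Result~1, with a polynomial $f$. Consider rivals that share its $a$, $\ei$, $O$ and $g$. Let their $\tilde f$ be polynomials of bounded degree with coefficients in a compact set, and let $\tilde\lambda$ lie in a compact set that excludes zero. Let $|\tilde P(k)|$ and $|\tilde C(k)|$ be bounded by some fixed finite function of $k$.

\medskip\noindent
\emph{For every $\varepsilon>0$ there are a finite set of wavenumbers in $K$ and a $\delta>0$ with the following property. Any such rival that reproduces $P$ and $B$ on this set to within $\delta$ has $|\tilde\lambda-\lambda|<\varepsilon$ and $|\tilde f_j-f_j|<\varepsilon$ for all $j$.}
\medskip

To prove this, regard $\tilde f_j$, $\tilde\lambda$ and all the values $\tilde P(k)$, $\tilde C(k)$ as coordinates of a product space. It is compact by Tychonoff's theorem, and so is the subset on which the conclusion fails. Matching $P$ at one wavenumber, or $B$ at one triangle, to within a given $\delta$ is a closed condition. If every finite collection of these conditions could be met in the subset, then by compactness all of them could be met at once. This would give an exact rival with a different $\tilde\lambda$ or $\tilde f$. Result~1 forbids it, since its proof assumed no regularity of $\tilde C$.

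The argument gives no estimate of $\delta$ or of the number of triangles required.

\section{Discussion}\label{sec:disc}

The degeneracy found by Sriramkumar and Padmanabhan is complete for the power spectrum, but for the states they considered it goes no further. A Gaussian state can be adjusted independently at each wavenumber, which is enough to fit any function of one variable. The bispectrum ties three wavenumbers together through their common history. We have shown that this is enough to fix both the history and the squeezed state.

Some restriction on the state is unavoidable. Introduce a box and a momentum cutoff, and let $U$ and $\tilde U$ be the evolution operators of two interacting models. The second model, started in $\tilde U^{-1}U|\psi\rangle$, ends in the same state as the first model started in $|\psi\rangle$. No late-time measurement can then distinguish them. Our results show what this construction costs. Under the hypotheses of Result~2, the mimicking state cannot be Gaussian, and it cannot be obtained from a Gaussian state by a local cubic unitary transformation.

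The results have definite limits. They hold at tree level, for a field on a fixed background and a finite initial time. Result~1 assumes an analytic dispersion relation and one of the two vertices in Eq.~(\ref{eq:Hint}), with a known time profile. Result~2 gives the rival far more freedom, but it requires a polynomial dispersion relation and excludes only rivals of lower degree. We have not shown that (H) is necessary. Most importantly, these are statements about what the primordial correlators determine. The CMB measures noisy projections of them, and we make no claim that the differences can be detected by existing experiments.

Two questions follow from this work. The first is whether Result~1 survives when the profile $g$ and the initial time are also unknown. The second is how the precision $\delta$ of Section~\ref{sec:infl} depends on the width of the band and on the scale of new physics. The answer to the second would decide how much of this information can be recovered in practice.

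\appendix
\section{Growth at complex wavenumbers}

Here we derive the bound (\ref{eq:lower}). The method is the standard Liouville-Green one~\cite{olver}. We give the details because the frequency is complex.

Let $z\to\infty$ along a ray on which $f_{d-1}z^d$ is negative. Put $\rho=|z|^{d/2}$ and $b(\eta)=|f_{d-1}|^{1/2}a^{1-d}$. Then
\begin{equation}
\kappa\equiv(-\omega^2)^{1/2}=\rho\,\big[b+O(1/|z|)\big],
\end{equation}
uniformly on $[\ei,\ef]$, and the same is true of the first derivative in $\eta$. So ${\rm Re}\,\kappa\ge\epsilon\rho$ for some $\epsilon>0$ and all large $|z|$. Moreover, if $\xi=a\kappa^{1/2}$, then $\xi'/\xi$ is bounded uniformly in $z$.

The mode equation reads $s'=-\pi/a^2$, $\pi'=-a^2\kappa^2s$. Define
\begin{equation}
Z_\pm=\xi(\ef)\left(\xi s\pm\frac{\pi}{\xi}\right)
\exp\left(-\int_\eta^{\ef}\kappa\,d\eta\right).
\end{equation}
These functions satisfy
\begin{equation}
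Z_+'=\frac{\xi'}{\xi}\,Z_-,\qquad
Z_-'=2\kappa Z_-+\frac{\xi'}{\xi}\,Z_+,\qquad Z_\pm(\ef)=\pm1 .
\end{equation}
Integrating the second equation backward from $\ef$, we get
\begin{equation}
|Z_-(\eta)|\le e^{-2\epsilon\rho(\ef-\eta)}+O(1/\rho)\,\sup|Z_+| .
\end{equation}
The first equation then gives $\sup|Z_+-1|=O(1/\rho)\,(1+\sup|Z_+|)$, so that $Z_+=1+O(1/\rho)$. For either vertex we therefore have
\begin{equation}
v=\mathcal N(\eta)\,\exp\left(\int_\eta^{\ef}\kappa\,d\eta\right)
\left[1+O(1/\rho)+O\big(e^{-2\epsilon\rho(\ef-\eta)}\big)\right].
\end{equation}
Here $\mathcal N=1/[2\xi(\eta)\xi(\ef)]$ if $v=s$, and $\mathcal N=\xi(\eta)/[2\xi(\ef)]$ if $v=\pi$.

Now use Eq.~(\ref{eq:w}) and substitute $\eta=\ei+\tau/\rho$ in $\I[X_*^2v]$. The ratio $\mathcal N(\eta)/\mathcal N(\ei)$ is uniformly bounded and tends to one at fixed $\tau$. The factor $\exp(-\int_{\ei}^\eta\kappa\,d\eta)$ tends to $e^{-b(\ei)\tau}$, and its modulus is at most $e^{-\epsilon\tau}$. By dominated convergence,
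\begin{equation}
\I\big[X_*^2v\big]=\frac{\mathcal N(\ei)}{\rho^{\,l+1}}\,
\exp\left(\int_{\ei}^{\ef}\kappa\,d\eta\right)
\left[\frac{l!\;w(\ei)}{b(\ei)^{l+1}}+o(1)\right].
\end{equation}
The bracket has a nonzero limit, $|\mathcal N(\ei)|$ is at least a constant times $1/\rho$, and the exponential has modulus at least $e^{\epsilon\rho(\ef-\ei)}$. This gives Eq.~(\ref{eq:lower}) for any $\epsilon'<\epsilon(\ef-\ei)$.

\begin{thebibliography}{99}

\bibitem{mdr}
J.~Martin and R.~H.~Brandenberger, Phys. Rev. D {\bf 63}, 123501 (2001);
J.~C.~Niemeyer, Phys. Rev. D {\bf 63}, 123502 (2001).

\bibitem{forms}
W.~G.~Unruh, Phys. Rev. D {\bf 51}, 2827 (1995);
S.~Corley and T.~Jacobson, Phys. Rev. D {\bf 54}, 1568 (1996);
P.~Ho\v{r}ava, Phys. Rev. D {\bf 79}, 084008 (2009).

\bibitem{danielsson}
U.~H.~Danielsson, Phys. Rev. D {\bf 66}, 023511 (2002).

\bibitem{SP}
L.~Sriramkumar and T.~Padmanabhan, Phys. Rev. D {\bf 71}, 103512 (2005), arXiv:gr-qc/0408034.

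\bibitem{super}
A.~Ashoorioon, R.~Casadio, G.~Geshnizjani and H.~J.~Kim, arXiv:1702.06101.

\bibitem{folded}
X.~Chen, M.-x.~Huang, S.~Kachru and G.~Shiu, arXiv:hep-th/0605045;
R.~Holman and A.~J.~Tolley, arXiv:0710.1302;
P.~D.~Meerburg, J.~P.~van der Schaar and P.~S.~Corasaniti, arXiv:0901.4044.

\bibitem{FGP}
R.~Flauger, D.~Green and R.~A.~Porto, arXiv:1303.1430.

\bibitem{general}
N.~Agarwal, R.~Holman, A.~J.~Tolley and J.~Lin, arXiv:1212.1172;
S.~Bahrami and \'E.~\'E.~Flanagan, arXiv:1310.4482.

\bibitem{ACD}
A.~Ashoorioon, D.~Chialva and U.~Danielsson, arXiv:1104.2338.

\bibitem{chialva}
D.~Chialva, arXiv:1108.4203; arXiv:1312.2899.

\bibitem{bog}
D.~Ghosh, E.~Pajer and F.~Ullah, arXiv:2407.06258;
A.~J.~Chopping, C.~Sleight and M.~Taronna, arXiv:2407.16652.

\bibitem{inverse}
S.~Habib, K.~Heitmann and G.~Jungman, Phys. Rev. Lett. {\bf 94}, 061303 (2005);
C.~F.~Schmidt and S.~Floerchinger, arXiv:2611.13871.

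\bibitem{locality}
S.~Jazayeri, E.~Pajer and D.~Stefanyszyn, arXiv:2103.08649;
H.~Goodhew, S.~Jazayeri, M.~H.~G.~Lee and E.~Pajer, arXiv:2104.06587.

\bibitem{inin}
J.~Maldacena, JHEP {\bf 05}, 013 (2003);
S.~Weinberg, Phys. Rev. D {\bf 72}, 043514 (2005).

\bibitem{GP}
D.~Green and R.~A.~Porto, Phys. Rev. Lett. {\bf 124}, 251302 (2020).

\bibitem{olver}
F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~6.

\end{thebibliography}
\end{document}
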